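\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assu}{Assumption}

\title{A short proof of the convergence of the Adaptive Biasing Force algorithm with non-conservative forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lelièvre, Maurin and Monmarché proved that the Adaptive Biasing Force dynamics and its projected variant have a stationary state for every $\mathcal C^1$ force on the torus. They also proved exponential convergence when the force is conservative, and when it satisfies a weak coupling condition. We give short proofs of these three theorems. Existence follows from one level-set estimate, with no theory of invariant measures. Convergence is obtained from the elementary $L^2$ and entropy decay of the histogram, with no uniform estimate and no weighted projection. For the projected dynamics with a conservative force, the argument also improves the rate from $(4\pi^2\wedge2\rho)\beta^{-1}$ to $(8\pi^2\wedge2\rho)\beta^{-1}$, where $\rho$ is the log-Sobolev constant of the conditional equilibrium measures and $\beta$ is the inverse temperature.
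\end{abstract}

\section{Introduction}

Sections~\ref{subsec:setting} and~\ref{subsec:ABF} describe the dynamics and fix what is meant by a solution. Section~\ref{subsec:earlier} reviews the existing proofs and explains which of their steps can be removed.

\subsection{Setting}\label{subsec:setting}

Let $1\le m\le n$ and write the points of $\IT^n=\IR^n/\mathbb Z^n$ as $(x,y)\in\IT^m\times\IT^{n-m}$. The \textit{transition coordinate} is $\xi(x,y)=x$. For a function $f$ on $\IT^n$ we set $f^\xi(x)=\int f(x,y)\dd y$. The Lebesgue measure of any torus is denoted by $\lambda$, and $\|\cdot\|_p$ is the norm of $L^p(\lambda)$. A vector field $B$ on $\IT^m$ is identified with the field $(B(x),0)$ on $\IT^n$.

Consider an overdamped Langevin dynamics at inverse temperature $\beta>0$, driven by a force $\cF=(\cF_1,\cF_2)$ with values in $\IR^m\times\IR^{n-m}$. The force is \textit{conservative} if $\cF=-\nabla V$. In that case, the \textit{free energy} and the biased Gibbs density are
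\[
A(x)=-\beta^{-1}\ln\int_{\IT^{n-m}}e^{-\beta V(x,y)}\dd y,\qquad \mu_A(x,y)=e^{-\beta(V(x,y)-A(x))}.
\]
Since $\mu_A^\xi=1$, adding $\nabla A$ to the force erases the barriers along $\xi$.

\subsection{The Adaptive Biasing Force method}\label{subsec:ABF}

The Adaptive Biasing Force (ABF) method \cite{DP,HC} replaces the unknown field $\nabla A$ by a conditional average of the force under the current law. The projected variant (PABF) \cite{AL} keeps only the gradient part of this average. Both make sense for any force.

Let $\sP_d$ be the Helmholtz projection, that is, the orthogonal projection of $L^2(\IT^d,\IR^d)$ onto $\{\nabla g:g\in H^1(\IT^d)\}$. Set $\sQ=\mathrm{Id}$ for ABF and $\sQ=\sP_m$ for PABF. For an integrable $f\ge0$, let
\[
G_f(x)=-\frac{1}{f^\xi(x)}\int_{\IT^{n-m}}\cF_1(x,y)f(x,y)\dd y,\qquad B_f=\sQ G_f,
\]
with $G_f=0$ where $f^\xi=0$. For both methods, $\sQ$ is an orthogonal projection and
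\begin{equation}\label{eq:key}
\|G_f\|_\infty\le\|\cF\|_\infty,\qquad \nabla\cdot(B_f-G_f)=0.
\end{equation}
With $G_t=G_{\pi_t}$ and $B_t=B_{\pi_t}$, the law $\pi_t$ of the process obeys
\begin{equation}\label{eq:FP}
\partial_t\pi_t=\beta^{-1}\Delta\pi_t-\nabla\cdot\big((\cF+B_t)\pi_t\big).
\end{equation}

As in \cite{LRS,AL,LMM}, we study a given regular solution and do not discuss the Cauchy problem. The following regularity is enough. A \textit{solution} is a family of probability densities that is continuous on $[0,\infty)\times\IT^n$, is positive for $t>0$, belongs to $L^2_{\rm loc}((0,\infty);H^1)$, and satisfies \eqref{eq:FP} in the sense of distributions. Then $\partial_t\pi\in L^2_{\rm loc}((0,\infty);H^{-1})$, so the usual chain rule applies to the entropies below. Differential relations are understood for almost every $t>0$.

A \textit{stationary state} is a pair $(\pi_\infty,B_\infty)$ that makes the right-hand side of \eqref{eq:FP} vanish, where $\pi_\infty\in H^1(\IT^n)$ is a probability density and $B_\infty=B_{\pi_\infty}$. Conditional densities are denoted by $\pi_{t,x}=\pi_t(x,\cdot)/\pi_t^\xi(x)$, for $0<t\le\infty$.

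\subsection{Earlier proofs and the present one}\label{subsec:earlier}

The entropy analysis of ABF was started by Lelièvre, Rousset and Stoltz \cite{LRS}, for conservative forces and $m=1$. Alrachid and Lelièvre \cite{AL} adapted it to a modified PABF, in which the projection is taken in $L^2(\pi_t^\xi)$. Equation \eqref{eq:FP}, with the unweighted projection and a general force, was treated by Lelièvre, Maurin and Monmarché \cite{LMM}. We know of no other proof of their three theorems. The later works \cite{LLM,BCCHL} concern conservative forces and different dynamics, namely adaptive biasing potentials and a partially biased ABF.

To obtain a stationary state, \cite{LMM} first studies the invariant measure of a diffusion with an $L^p$ drift. This takes a Doeblin argument, elliptic regularity, a Harnack inequality, an approximation step and a stability estimate. Schauder's theorem is then applied to the bias, through the Fréchet--Kolmogorov criterion. We apply Schauder's theorem to a truncated equation for the density, so that only the Laplacian has to be inverted. The truncation is removed by Lemma~\ref{lem:level}, which bounds the density from above and below at once. It needs no iteration, because by \eqref{eq:key} the drift is bounded up to a divergence-free field.

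To obtain convergence, \cite{LMM} proves that $\pi_t^\xi\to1$ uniformly, by means of a Nash inequality and duality, and treats short times separately. In the conservative case it also compares the weighted and unweighted projections and invokes a lemma of \cite{AL}. We replace all these steps by the two inequalities \eqref{eq:square} and \eqref{eq:compare}. They show that the error caused by the projection is controlled, at all times, by $\|\pi_t^\xi-1\|_2$.

Several ingredients are borrowed. The splitting of the entropy, the bounds \eqref{eq:micro}, the identity \eqref{eq:j} and the use of the square root of the entropy come from \cite{LRS}. Proposition~\ref{prop:flat}, formula \eqref{eq:dE} and the absorption that produces the condition $M\beta<2\rho$ are in \cite{LMM}. All of these are proved again below. Lemma~\ref{lem:level} adapts the level-set method of De Giorgi, Maz'ya and Talenti (see \cite{Talenti}); the insensitivity of this method to incompressible drifts is exploited in \cite[Section~2.2]{INRZ}. Truncating a convection term before applying Schauder's theorem is a common device for non-coercive elliptic equations, see for instance \cite{BBC}.

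\medskip
\noindent\textbf{Outline of this paper.} Section~\ref{sec:results} lists the classical tools and states the results. Section~\ref{sec:marginal} deals with the marginal $\pi_t^\xi$, Section~\ref{sec:existence} with stationary states, and Section~\ref{sec:cv} with convergence.

\section{Main results}\label{sec:results}

\subsection{Relative entropy and classical inequalities}

For probability densities $\mu$ and $\nu$ on a torus, set
\[
\cH(\mu|\nu)=\int\mu\ln\frac\mu\nu,\qquad I(\mu|\nu)=\int\Big|\nabla\ln\frac\mu\nu\Big|^2\mu .
\]
We say that $\nu$ satisfies $LSI(\rho)$ if $2\rho\,\cH(\mu|\nu)\le I(\mu|\nu)$ for all $\mu$. We rely on the following textbook facts.

\begin{itemize}
\item[(F1)] For $d\ge1$, the measure $\lambda$ on $\IT^d$ satisfies $LSI(4\pi^2)$, and this constant is optimal. It also satisfies the Poincaré inequality $4\pi^2\|f-\int f\|_2^2\le\|\nabla f\|_2^2$. A density $\nu$ with $\sup\nu\le e^\ell\inf\nu$ satisfies $LSI(4\pi^2e^{-\ell})$. See \cite[Propositions 5.7.5, 5.2.7 and 5.1.6]{BGL}.
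\item[(F2)] If $\nu$ satisfies $LSI(\rho)$ and $\varphi$ is $M$-Lipschitz, then $|\int\varphi\mu-\int\varphi\nu|^2\le\frac{2M^2}{\rho}\cH(\mu|\nu)$ for all $\mu$ \cite{BG}. Taking scalar products with unit vectors extends this to vector-valued $\varphi$.
\item[(F3)] On $\IT^n$ one has the Sobolev--Poincaré inequality $\|z-\int z\|_{(n+1)/n}\le S_n\|\nabla z\|_1$. Moreover, $H^1\subset L^r$ for some $r>2$, and $W^{1,n+1}$ embeds compactly in $\mathcal C^0$ \cite[Chapter~7]{GT}.
\item[(F4)] The projection $\sP_d$, a matrix of products of Riesz transforms, is bounded on $L^p$ for $2\le p<\infty$ \cite[Chapter~VII]{SW}.
\item[(F5)] A continuous map from a Banach space to itself with relatively compact range has a fixed point (Schauder's theorem, \cite[Corollary~11.2]{GT}).
\end{itemize}

\subsection{Statements of the results}

Every statement below holds for both ABF and PABF, under the following assumption. Theorems~\ref{thm:exist}--\ref{thm:noncons} are numbered as in the arXiv version of \cite{LMM}, to which our references point.

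\begin{assu}\label{assu}
The force $\cF$ belongs to $\mathcal C^1(\IT^n,\IR^n)$, and $M>0$ is such that $y\mapsto\cF_1(x,y)$ is $M$-Lipschitz for every $x$.
\end{assu}

\begin{rem}
In \cite[Assumption~2]{LMM} the letters $x$ and $y$ are exchanged. We read this as a misprint: the proof of \cite[Lemma~3]{LMM} uses $M$ as the Lipschitz constant in $y$, in agreement with \cite{LRS,AL}. The distinction only affects the statement of Theorem~\ref{thm:noncons}.
\end{rem}

\begin{theo}\label{thm:exist}
Equation \eqref{eq:FP} has a stationary state. For any stationary state, $\pi_\infty$ is continuous and positive, $\pi_\infty^\xi=1$, and
\[
\sup\pi_\infty\le e^{\ell}\inf\pi_\infty,\qquad\text{where }\ \ell=8(n+1)S_n\,\beta\|\cF\|_\infty .
\]
Moreover, there are $R,\rho\ge4\pi^2e^{-\ell}$ such that
\begin{itemize}
\item[(i)] $\pi_\infty$ satisfies $LSI(R)$;
\item[(ii)] $\pi_{\infty,x}$ satisfies $LSI(\rho)$ for every $x\in\IT^m$.
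\end{itemize}
\end{theo}

The first convergence result concerns conservative forces.

\begin{theo}\label{thm:cons}
Suppose that $\cF=-\nabla V$ with $V\in\mathcal C^2(\IT^n)$. Then $(\mu_A,\nabla A)$ is the only stationary state. Let $\rho>0$ be any constant for which (ii) holds, and set $\Lambda=(8\pi^2\wedge2\rho)\beta^{-1}$. For every solution there is $K>0$ such that, for all $t\ge0$ and $\varepsilon>0$,
\[
\cH(\pi_t|\mu_A)\le K(1+t)^2e^{-\Lambda t}\le4K\Big(1+\frac1{\varepsilon^2}\Big)e^{-(\Lambda-\varepsilon)t}.
\]
If $\rho\ne4\pi^2$, the factor $(1+t)^2$ can be omitted.
\end{theo}

For PABF, \cite[Theorem~2]{LMM} has the smaller exponent $(4\pi^2\wedge2\rho)\beta^{-1}$. The exponent above is the one known for ABF \cite{LRS,LMM} and for the weighted projection \cite{AL}. The constant $8\pi^2$ cannot be increased, since for ABF the marginal solves the heat equation, and for PABF it does so whenever $V$ depends on $y$ only. We now turn to general forces.

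\begin{theo}\label{thm:noncons}
Let $(\pi_\infty,B_\infty)$ be a stationary state, and let $R,\rho>0$ be any constants for which (i) and (ii) hold. Suppose that $M\beta<2\rho$. Then there is no other stationary state, and for every solution there is $K>0$ such that, for all $t\ge0$,
\[
\cH(\pi_t|\pi_\infty)\le Ke^{-\Lambda t},\qquad\Lambda=2R\Big(1-\frac{M\beta}{2\rho}\Big)\beta^{-1}.
\]
\end{theo}

\begin{cor}\label{cor:bias}
In Theorems~\ref{thm:cons} and~\ref{thm:noncons}, the bounds on the entropy also hold for $\|B_t-B_\infty\|_2^2$, with another constant $K$.
\end{cor}

\begin{rem}
This contains \cite[Corollary~1]{LMM}, except for conservative ABF with $\rho$ exactly equal to $4\pi^2$, where we keep the factor $(1+t)^2$. That corollary is stated with no loss, but its proof inherits the $\varepsilon$-loss of \cite[Theorem~2]{LMM}. The uniform convergence of the histogram and the perturbation estimates \cite[Propositions~2--4]{LMM} are neither used nor reproved here.
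\end{rem}

In the proofs we take $\beta=1$. The general case follows because $t\mapsto\pi_{\beta t}$ solves the equation with unit temperature and force $\beta\cF$. We also write $\omega=4\pi^2$.

\section{Law of the transition coordinate}\label{sec:marginal}

Given a solution, set $q_t=\pi_t^\xi$, $E_M(t)=\cH(q_t|\lambda)$ and $I_M(t)=I(q_t|\lambda)$.

\begin{prop}\label{prop:flat}
One has $E_M'=-I_M$ and, for all $t\ge0$,
\[
\int_t^\infty I_M\le E_M(t)\le E_M(0)e^{-2\omega t},\qquad\|q_t-1\|_2\le\|q_0-1\|_2\,e^{-\omega t}.
\]
\end{prop}

\begin{proof}
Integrating \eqref{eq:FP} in $y$ gives $\partial_tq_t=\Delta q_t-\nabla\cdot((B_t-G_t)q_t)$. Test this equation with $\ln q_t$ and with $q_t-1$. The drift contributes $\int(B_t-G_t)\cdot\nabla q_t$ and $\frac12\int(B_t-G_t)\cdot\nabla(q_t^2)$ respectively, and both vanish by \eqref{eq:key}. Hence $E_M'=-I_M$ and $\frac{\mathrm d}{\mathrm dt}\|q_t-1\|_2^2=-2\|\nabla q_t\|_2^2$. The bounds follow from (F1) and $E_M\ge0$.
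\end{proof}

\section{Existence of a stationary measure}\label{sec:existence}

Section~\ref{subsec:level} proves the only a priori bound we need. Section~\ref{subsec:exist} applies it twice: to a truncated equation, and to an arbitrary stationary state. Infima and suprema are essential ones.

\subsection{A preliminary estimate on level sets}\label{subsec:level}

\begin{lem}\label{lem:level}
Let $T:\IR\to[0,\infty)$ be continuous, and let $a\in L^\infty$ and $b\in L^2$ be vector fields on $\IT^n$ with $\nabla\cdot(b-a)=0$. If $v\in H^1(\IT^n)$ satisfies $T(v)b\in L^2$ and $\Delta v=\nabla\cdot(T(v)b)$, then
\[
\int_{\inf v}^{\sup v}\frac{\mathrm ds}{T(s)}\le4(n+1)S_n\|a\|_\infty .
\]
\end{lem}

\begin{proof}
Let $\Phi(s)=\lambda(\{v\le s\})$ and $\theta=n/(n+1)$. Fix $s<s'$ and set $z=s\vee(v\wedge s')$, so that $\nabla z=\mathbf 1_{\{s<v<s'\}}\nabla v$. If $\Theta$ is a primitive of $T$, then $T(v)\nabla z=\nabla(\Theta(z))$ is the gradient of an $H^1$ function, and is therefore orthogonal to $b-a$. Testing the equation with $z$ gives
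\[
\|\nabla z\|_2^2=\int T(v)\,b\cdot\nabla z=\int T(v)\,a\cdot\nabla z\le\|a\|_\infty\Big(\max_{[s,s']}T\Big)\|\nabla z\|_1 .
\]
By the Cauchy--Schwarz inequality, $\|\nabla z\|_1^2\le(\Phi(s')-\Phi(s))\|\nabla z\|_2^2$. Hence
\[
\|\nabla z\|_1\le\|a\|_\infty\Big(\max_{[s,s']}T\Big)\big(\Phi(s')-\Phi(s)\big).
\]
On the other hand, $z=s$ on $\{v\le s\}$ and $z=s'$ on $\{v>s'\}$, and one of these two values is at distance at least $(s'-s)/2$ from $\int z$. So (F3) gives
\[
\frac{s'-s}{2}\,\min\big(\Phi(s),1-\Phi(s')\big)^\theta\le\Big\|z-\int z\Big\|_{1/\theta}\le S_n\|\nabla z\|_1 .
\]
Combine the last two inequalities, divide by $s'-s$ and let $s'\downarrow s$. At every point where the monotone function $\Phi$ is differentiable, hence almost everywhere, we get
\[
\min\big(\Phi(s),1-\Phi(s)\big)^\theta\le2S_n\|a\|_\infty\,T(s)\,\Phi'(s).
\]
On $(\inf v,\sup v)$ we have $0<\Phi<1$, so the left-hand side is positive and the inequality reads
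\[
\frac1T\le2S_n\|a\|_\infty(\Psi\circ\Phi)',\qquad\text{where }\ \Psi(u)=\int_0^u\min(r,1-r)^{-\theta}\dd r .
\]
The function $\Psi\circ\Phi$ is non-decreasing with values in $[0,\Psi(1)]$. The integral of its derivative is thus at most $\Psi(1)\le2(n+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{subsec:exist}

For any integrable $f\ge0$, the fields $a_f=\cF+G_f$ and $b_f=\cF+B_f$ have the same divergence, and $\|a_f\|_\infty\le2\|\cF\|_\infty$. For such a pair, the bound in Lemma~\ref{lem:level} is at most $\ell$. By (F4), $b_f$ is bounded in each $L^p$, $p<\infty$, uniformly in $f$.

\medskip
\noindent\textbf{Step 1: existence.} Let $T(s)=e^{-\ell}\vee(s\wedge e^\ell)$. For $v\in\mathcal C^0(\IT^n)$, define $w=\Gamma(v)$ by
\[
\nabla w=\sP_n\big(T(v)\,b_{T(v)}\big),\qquad\int w=1 .
\]
The map $v\mapsto G_{T(v)}$ is continuous for the uniform norm, since its denominator is at least $e^{-\ell}$. By (F4), $v\mapsto\nabla w$ is then continuous from $\mathcal C^0$ to $L^{n+1}$, with bounded range. By (F3), $\Gamma:\mathcal C^0\to\mathcal C^0$ is continuous with relatively compact range. So it has a fixed point $v$, which satisfies
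\[
\Delta v=\nabla\cdot\big(T(v)\,b_{T(v)}\big),\qquad\int v=1 .
\]
Lemma~\ref{lem:level} gives $\int_{\inf v}^{\sup v}\mathrm ds/T(s)\le\ell$. Since $\inf v\le1\le\sup v$ and
\[
\int_{e^{-\ell}}^1\frac{\mathrm ds}{T(s)}=\int_1^{e^\ell}\frac{\mathrm ds}{T(s)}=\ell,
\]
this forces $e^{-\ell}\le v\le e^\ell$. Thus $T(v)=v$, and $(v,B_v)$ is a stationary state.

\medskip
\noindent\textbf{Step 2: properties.} Let $(\pi_\infty,B_\infty)$ be any stationary state and $b=b_{\pi_\infty}$. Then $\pi_\infty b\in L^2$, by (F3) and Hölder's inequality. Lemma~\ref{lem:level} with $T(s)=|s|$ gives $\sup\pi_\infty\le e^\ell\inf\pi_\infty$, so $\pi_\infty$ is bounded above and away from zero. It follows that $\nabla\pi_\infty=\sP_n(\pi_\infty b)\in L^{n+1}$, and $\pi_\infty$ is continuous. In particular, $\pi_\infty$ is a constant solution in the sense of Section~\ref{subsec:ABF}, and Proposition~\ref{prop:flat} shows that $\pi_\infty^\xi=1$. Finally, (F1) applied to $\pi_\infty$ and to each $\pi_\infty(x,\cdot)$ gives (i) and (ii).\qed

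\section{Long-time convergence}\label{sec:cv}

Section~\ref{subsec:inter} computes the derivative of the entropy and solves one differential inequality. Sections~\ref{subsec:cons} and~\ref{subsec:noncons} reduce the two theorems to that inequality. In both theorems, uniqueness follows from the decay estimate, applied to another stationary state viewed as a constant solution.

Fix a solution, a stationary state, and constants $R,\rho$ as in (i) and (ii). Omitting the time variable, we write $q=\pi_t^\xi$ and
\[
h=\ln\frac{\pi_t}{\pi_\infty},\qquad E=\cH(\pi_t|\pi_\infty),\qquad I_x=\int_{\IT^n}|\nabla_xh|^2\pi_t,\qquad I_y=\int_{\IT^n}|\nabla_yh|^2\pi_t .
\]
Since $\pi_\infty^\xi=1$, we have $h=\ln q+\ln(\pi_{t,x}/\pi_{\infty,x})$. The entropy therefore splits into a macroscopic and a microscopic part:
\[
E=E_M+E_m,\qquad E_m=\int_{\IT^m}\cH(\pi_{t,x}|\pi_{\infty,x})\,q(x)\dd x .
\]
We also need two vector fields on $\IT^m$ and an error term:
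\[
D=G_t-G_{\pi_\infty},\qquad j=\int_{\IT^{n-m}}\nabla_xh\;\pi_{t,x}\dd y,\qquad\delta=2\|\cF\|_\infty\|q-1\|_2 .
\]
Then $B_t-B_\infty=\sQ D$ and, by \eqref{eq:key} and Proposition~\ref{prop:flat},
\begin{equation}\label{eq:delta}
\|D\|_\infty\|q-1\|_2\le\delta(t)\le\delta(0)e^{-\omega t}.
\end{equation}

\subsection{Intermediate results}\label{subsec:inter}

\begin{lem}\label{lem:entropy}
One has
\begin{gather}
E'=-I_x-I_y+\int_{\IT^m}\sQ D\cdot j\;q,\label{eq:dE}\\
\|j\|_{L^2(q)}^2\le I_x,\qquad\|D\|_{L^2(q)}^2\le\frac{2M^2}{\rho}E_m,\qquad 2\rho E_m\le I_y.\label{eq:micro}
\end{gather}
\end{lem}

\begin{proof}
Write \eqref{eq:FP} as $\partial_t\pi_t=\nabla\cdot J_t$ with $J_t=\nabla\pi_t-(\cF+B_t)\pi_t$, and define $J_\infty$ in the same way. From $\pi_t=e^h\pi_\infty$ we get $J_t=\pi_t(\nabla h-\sQ D)+e^hJ_\infty$. As mass is conserved,
\[
E'=-\int_{\IT^n}J_t\cdot\nabla h=-I_x-I_y+\int_{\IT^m}\sQ D\cdot j\;q-\int_{\IT^n}J_\infty\cdot\nabla e^h .
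\]
The last integral vanishes because $\nabla\cdot J_\infty=0$ and $e^h\in H^1$. This proves \eqref{eq:dE}.

For \eqref{eq:micro}, fix $x$ and apply, in this order, Jensen's inequality, (F2) with $\varphi=\cF_1(x,\cdot)$, and $LSI(\rho)$ for $\pi_{\infty,x}$. Then integrate against $q(x)\dd x$.
\end{proof}

\begin{lem}\label{lem:ode}
Let $r,C>0$. Let $u\ge0$ be continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, and let $g\ge0$ be measurable. Suppose that
\[
u'\le-2ru+g\sqrt u+Ce^{-2\omega t}\qquad\text{and}\qquad\int_t^\infty g^2\le Ce^{-2\omega t}\quad\text{for all }t\ge0 .
\]
Then $u(t)\le K(1+t)^2e^{-2(r\wedge\omega)t}$ for some $K$ and all $t\ge0$. If $r\ne\omega$, the factor $(1+t)^2$ can be omitted.
\end{lem}

\begin{proof}
The function $z=(u+e^{-2\omega t})^{1/2}$ satisfies $2zz'\le-2rz^2+gz+(C+2r)e^{-2\omega t}$. Since $z\ge e^{-\omega t}$, we get $z'\le-rz+f$ with $f=g+(C+2r)e^{-\omega t}$. By the Cauchy--Schwarz inequality, there is $C'$ such that $\int_k^{k+1}f\le C'e^{-\omega k}$ for all integers $k\ge0$. Hence
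\[
e^{rt}z(t)\le z(0)+\int_0^te^{rs}f(s)\dd s\le z(0)+C'e^r\sum_{0\le k\le t}e^{(r-\omega)k}.
\]
The sum is $O(1)$ if $r<\omega$, at most $1+t$ if $r=\omega$, and $O(e^{(r-\omega)t})$ if $r>\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}\label{subsec:cons}

Differentiating $A$ gives $G_{\mu_A}=\nabla A$, so $B_{\mu_A}=\nabla A$ for both methods. Since $\nabla\mu_A=(-\nabla V+\nabla A)\mu_A$, the pair $(\mu_A,\nabla A)$ is a stationary state, and we take $\pi_\infty=\mu_A$. Averaging $\nabla_xh=\nabla_x\ln\pi_t+\nabla_xV-\nabla A$ against $\pi_{t,x}$ yields
\begin{equation}\label{eq:j}
j=\nabla\ln q+D .
\end{equation}
Let $U=D-\sQ D$. From $E_m'=E'+I_M$, Lemma~\ref{lem:entropy} and \eqref{eq:j},
\begin{align*}
E_m'&\le-2\rho E_m+\int_{\IT^m}\big(|\nabla\ln q|^2-|j|^2+(D-U)\cdot j\big)\,q\\
&=-2\rho E_m-\int_{\IT^m}D\cdot\nabla q-\int_{\IT^m}U\cdot j\;q .
\end{align*}
The field $U$ is divergence-free and orthogonal to $\sQ D$, so $\int U\cdot\nabla q=0$ and $\int U\cdot D=\int|U|^2$. Writing $qj=\nabla q+D+(q-1)D$ and completing the square, we find
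\begin{equation}\label{eq:square}
\int_{\IT^m}U\cdot j\;q=\int_{\IT^m}\big(|U|^2+(q-1)\,U\cdot D\big)\ge-\frac14\|(q-1)D\|_2^2\ge-\frac{\delta^2}4 .
\end{equation}
Moreover $|\int D\cdot\nabla q|\le\|D\|_{L^2(q)}\sqrt{I_M}$. Together with \eqref{eq:micro}, this gives
\[
E_m'\le-2\rho E_m+M\sqrt{\frac{2I_M}{\rho}}\,\sqrt{E_m}+\frac{\delta^2}{4}.
\]
By Proposition~\ref{prop:flat} and \eqref{eq:delta}, Lemma~\ref{lem:ode} applies to $u=E_m$ with $r=\rho$. Adding $E_M(t)\le E_M(0)e^{-2\omega t}$ gives the bound on $E$. The form with $\varepsilon$ follows from $(1+t)^2\le2+2t^2\le4(1+\varepsilon^{-2})e^{\varepsilon t}$.\qed

\subsection{Proof of Theorem~\ref{thm:noncons}}\label{subsec:noncons}

\noindent\textbf{Step 1: $\sQ$ is a contraction of $L^2(q)$ up to an error of order $\delta$.} Since $|1-\sqrt q|\le|1-q|$,
\begin{equation}\label{eq:unweight}
\|D\|_2\le\|\sqrt q\,D\|_2+\|(1-\sqrt q)D\|_2\le\|D\|_{L^2(q)}+\delta .
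\end{equation}
Let $c$ be the norm of $\sQ$ on $L^4$. Using $\|D\|_4^2\le\|D\|_\infty\|D\|_2$ and \eqref{eq:delta},
\[
\|\sQ D\|_{L^2(q)}^2\le\|\sQ D\|_2^2+\|q-1\|_2\|\sQ D\|_4^2\le\|D\|_2^2+c^2\delta\|D\|_2\le\big(\|D\|_2+c^2\delta\big)^2 .
\]
Therefore
\begin{equation}\label{eq:compare}
\|\sQ D\|_{L^2(q)}\le\|D\|_{L^2(q)}+(1+c^2)\,\delta .
\end{equation}

\noindent\textbf{Step 2: decay of the entropy.} Set $\kappa=1-\frac M{2\rho}\in(0,1)$, $\eta=\frac{1+c^2}{2\kappa}\delta$ and $s=\sqrt{I_x+I_y}$. By \eqref{eq:micro}, $\|D\|_{L^2(q)}\le\frac M\rho\sqrt{I_y}$. Apply the Cauchy--Schwarz inequality in \eqref{eq:dE}, then \eqref{eq:compare} and $2\sqrt{I_xI_y}\le s^2$:
\[
E'\le-s^2+\Big(\frac M\rho\sqrt{I_y}+2\kappa\eta\Big)\sqrt{I_x}\le-\kappa s^2+2\kappa\eta s=-\kappa(s-\eta)^2+\kappa\eta^2 .
\]
By $LSI(R)$, $s\ge s_0:=\sqrt{2RE}$. This implies $(s-\eta)^2\ge s_0^2-2\eta s_0$. Indeed, if $s_0\ge\eta$ then $(s-\eta)^2\ge(s_0-\eta)^2$, and otherwise the right-hand side is non-positive. Hence
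\[
E'\le-2\kappa RE+2\kappa\eta\sqrt{2R}\,\sqrt E+\kappa\eta^2 .
\]
In view of \eqref{eq:delta}, Lemma~\ref{lem:ode} applies to $u=E$ with $r=\kappa R$.

It remains to check that $r<\omega$. Applying $LSI(R)$ to densities of the form $\nu(x)\pi_\infty(x,y)$ shows that $\lambda$ satisfies $LSI(R)$ on $\IT^m$. So $R\le\omega$ by (F1), and $r<\omega$ because $\kappa<1$. We conclude that $E(t)\le Ke^{-2\kappa Rt}$.\qed

\subsection{Proof of Corollary~\ref{cor:bias}}

By \eqref{eq:unweight}, \eqref{eq:micro} and \eqref{eq:delta}, none of which uses the condition $M<2\rho$,
\[
\|B_t-B_\infty\|_2=\|\sQ D\|_2\le\|D\|_2\le M\sqrt{2E(t)/\rho}+\delta(0)e^{-\omega t}.
\]
The claim follows, since $\Lambda\le2\omega$ in both theorems.\qed

\end{document}
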